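\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exple}[theo]{Example}

\newcommand{\ct}{\mathcal T}
\newcommand{\cz}{\mathcal Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bm}{\mathbf m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dc}{d^c_{\mathrm{GHP}}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dP}{d_{\mathrm P}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[Speed of convergence of CRT-sub-trees]{Sharp speed of convergence of CRT-sub-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

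\begin{abstract}
Abraham, Delmas and He proved that the Galton-Watson sub-tree spanned by leaves
of a L\'evy tree sampled at rate $\lambda$ converges to the L\'evy tree for the
Gromov-Hausdorff-Prohorov distance. We determine the speed of this convergence.
When the branching mechanism is regularly varying with index in $(1,2]$, we give
an almost everywhere equivalent of the distance, locally uniformly along the
pruning process. For the Brownian tree with mass $\sigma$, it is a constant times
$(\sigma\log\lambda/\lambda)^{1/3}$. We also give the exact order of the distance
under a lower scaling condition, and its order up to powers of $\log\lambda$
without any regularity condition.
\end{abstract}

\maketitle

\section{Introduction}

A L\'evy tree $\ct$ with branching mechanism $\psi$ can be approximated from the
inside by sampling leaves at rate $\lambda$ according to its mass measure.
Duquesne and Le Gall \cite{DLG} showed that the sub-tree $\tau(\lambda)$ spanned by
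these leaves is a Galton-Watson tree, and Duquesne and Winkel \cite{DW} constructed
L\'evy trees as Gromov-Hausdorff limits of such increasing families. Abraham,
Delmas and He \cite{ADH} combined this sampling with the pruning process
$(\ct_\theta,\theta\geq0)$ of \cite{ADV,AD}, and obtained a two-parameter family
$\tau_\theta(\lambda)$. Their Theorem 5.1 states that $\tau(\lambda)$, with a
uniform measure on its leaves, converges to $\ct$ for the Gromov-Hausdorff-Prohorov
(GHP) distance. Their Remark 5.3 announces the corresponding convergence of the
pruning processes. See Curien and Haas \cite{CH} for the stable case. Limit theorems
for much more general discrete trees have been obtained since: see
\cite{HW,LVW,BW} for pruning processes, and \cite{DW26} for measured forests. As far
as we know, the speed of convergence for the GHP distance was not known, even for
the Brownian tree.

In the present work, we determine this speed. The question is related to the speed
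of convergence of empirical measures for the Prohorov distance. In dimension $d$,
Dudley's entropy bound \cite{Du} is $n^{-1/(d+2)}$ for $n$ points, whereas on the unit
square the true order is $n^{-1/2}$ up to a logarithm, see Yukich \cite{Yu}. The
Brownian tree has dimension $2$, but its exponent turns out to be $1/3$.

Let us describe the results. We set $\Phi=\psi'\circ\psi^{-1}$, and we define
$\eps_\lambda$ by:
\begin{equation}\label{eq:eps}
\eps_\lambda\,\Phi(\lambda\eps_\lambda\log\lambda)=\log\lambda.
\end{equation}
Theorem \ref{theo:main} states that, if
$\liminf_{u\to\infty}\psi(2u)/\psi(u)>2$, then the GHP distance between $\ct_\theta$
and $\tau_\theta(\lambda)$ is a.e.\ of exact order $\eps_\lambda$, locally uniformly
in $\theta$. (Super-critical trees are restricted to a ball.) If $\psi$ is regularly
varying with index $\gamma\in(1,2]$, then the ratio converges, and we identify the
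limit. For instance, if $\psi$ is (sub)critical with a quadratic term $\beta>0$, and
$\sigma_\theta$ is the mass of $\ct_\theta$, then:
\begin{equation}\label{eq:brown}
\dc\big(\ct_\theta,\tau_\theta(\lambda)\big)\sim
\left(\frac{c_2\,\sigma_\theta\log\lambda}{6\beta\lambda}\right)^{1/3},
\end{equation}
where $c_2\in[1/6,1/4]$ is a universal constant. Theorem \ref{theo:gen} covers all
the branching mechanisms considered in \cite{ADH}, and gives the distance up to a
power of $\log\lambda$.

Here is the heuristic behind \eqref{eq:brown}. A sub-tree with mass $s$ receives an
excess of sampled mass of order $\sqrt{s/\lambda}$. Moves of length $\eps$ can carry
through its stem only the mass which is grafted on a segment of length $\eps$. This
mass is typically $\eps^2$, and it is $\kappa=\eps^2/\log(1/\eps)$ at the thinnest
place; the same logarithm appears for small balls in Duquesne and Wang \cite{DWa}.
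The two quantities balance for $s=\lambda\kappa^2$, which leaves an unmatched mass of
order $1/(\lambda\kappa)$. Equating it with $\eps$ gives the rate. Since the GHP
distance is an infimum over all embeddings, we also have to prove that no other
embedding does better than the inclusion. This is done by a rigidity argument.

The results are stated in Section \ref{sec:results}. Section \ref{sec:prelim} contains
the rigidity argument, and Section \ref{sec:signed} the discrete problem which gives
the constant. The two theorems are proved in Sections \ref{sec:regular} and
\ref{sec:general}.

\section{L\'evy trees and their sub-trees}

\subsection{Notations}
In a rooted real tree $T$, we write $|x|$ for the height of $x$, $x\wedge y$ for the
most recent common ancestor, and $T_x$ for the set of descendants of $x$. The ball
$T^{(a)}=\{|x|\leq a\}$ is endowed with the restricted measure, and
$T^{(\infty)}=T$. For compact measured rooted trees, $\dc(T,T')$ is the infimum, over
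isometric embeddings in a common space, of the sum of the Hausdorff distance $\dH$,
the Prohorov distance $\dP$ and the distance between the roots, see \cite{ADHo}. We set
$d_{\mathrm{GHP}}(T,T')=\int_0^\infty e^{-a}\,(1\wedge\dc(T^{(a)},T'^{(a)}))\,da$.

Assume $\dc(T,T')<\eps$. Choose embeddings for which the sum is less than $\eps$, with
roots at distance $\varrho$. For $x\in T$ and $y\in T'$, write $x\sim y$ if their
distance is less than $\eps-\varrho$. Then every point of either tree is related to
some point of the other one. For $x\sim y$, $x'\sim y'$ and $A\subset T'$ closed, we have:
\begin{gather}
\big||x|-|y|\big|<\eps,\qquad \big||x\wedge x'|-|y\wedge y'|\big|<2\eps,\label{eq:rel}\\
\bm^{T'}(A)\leq\bm^T(\{x;\ x\sim y\text{ for some }y\in A\})+\eps.\label{eq:relP}
\end{gather}

\subsection{Branching mechanisms}
Let $\psi(u)=\alpha u+\beta u^2+\int(e^{-ur}-1+ur)\,\pi(dr)$, with $\alpha\in\R$,
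$\beta\geq0$ and $\int(r\wedge r^2)\,\pi(dr)<\infty$. As in \cite{ADH}, we always assume:
\begin{enumerate}
\item[(H1-3)] $\psi$ is conservative, $\int^\infty du/\psi(u)<\infty$, and $\beta>0$ or
$\int_{(0,1)}r\,\pi(dr)=\infty$.
\end{enumerate}
We shall also consider the following condition, which holds if $\psi$ is regularly varying
at infinity with index $\gamma>1$:
\begin{enumerate}
\item[(H4)] $\liminf_{u\to\infty}\psi(2u)/\psi(u)>2$.
\end{enumerate}
We set $\psi_\theta=\psi(\theta+\cdot)-\psi(\theta)$, and $\psi^{-1}(p)$ is the largest root of
$\psi=p$. We define $v$ and $h$ by:
\[
\int_{v(t)}^\infty\frac{du}{\psi(u)}=t,\qquad
h_p=\int_{\psi^{-1}(p)}^\infty\frac{du}{\psi(u)}=\int_p^\infty\frac{ds}{s\Phi(s)}.
\]
Thus $v(h_p)=\psi^{-1}(p)$ and $\psi'(v(h_p))=\Phi(p)$.

Assume that $\psi$ is (sub)critical. Then $\psi'$, $\psi(u)/u$ and $\Phi$ are Bernstein
functions. In particular they are increasing and concave,
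$\psi(u)\leq u\psi'(u)\leq2\psi(u)$, and $k\psi(u)\leq\psi(ku)\leq k^2\psi(u)$ for $k\geq1$.
We deduce, for $k\geq1$:
\begin{equation}\label{eq:basic}
\Phi(kp)\leq2\sqrt k\,\Phi(p),\qquad v(t/k)\geq k\,v(t),\qquad
\frac1{\Phi(p)}\leq h_p\leq h_{kp}+\frac{\log k}{\Phi(p)}.
\end{equation}
Under (H4), there are $c,C,c_0>0$ such that, for $k,p\geq1$:
\begin{equation}\label{eq:H4}
\Phi(kp)\geq c\,k^{c_0}\Phi(p),\qquad h_p\leq C/\Phi(p).
\end{equation}

\subsection{The L\'evy tree and its pruning}
Let $\N^\psi$ be the excursion measure of the L\'evy tree $\ct$, with mass measure $\bm$ and
total mass $\sigma$. We recall the following facts, see \cite{DLG,DLG05,AD} and
\cite[Section 2]{ADH}. The height of $\ct$ exceeds $t$ with measure $v(t)$, and
\[
\N^\psi[1-e^{-p\sigma}]=\psi^{-1}(p),\qquad \N^\psi[\sigma e^{-p\sigma}]=1/\Phi(p).
\]
The image of $\bm$ by $x\mapsto|x|$ is $\cz_t\,dt$, where $\cz$ is c\`adl\`ag. Given
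$\ct^{(t)}$, the sub-trees above level $t$ form a Poisson point measure with intensity
$\cz_t\N^\psi$. For $\theta\geq0$ and $a<\infty$, the laws of $\ct^{(a)}$ under $\N^\psi$ and
$\N^{\psi_\theta}$ are equivalent. If $\psi$ is (sub)critical, then:
\begin{equation}\label{eq:gir}
\N^{\psi_\theta}=e^{-\psi(\theta)\sigma}\,\N^\psi.
\end{equation}

In the (sub)critical case, $\ct$ is coded by a continuous height process $H$ on $[0,\sigma]$.
We write $\langle t\rangle$ for the point visited at time $t$, so that $\bm$ is the image of the
Lebesgue measure. Under $\N^\psi$, $H$ is invariant by time reversal
\cite[Corollary 3.1.6]{DLG}. Let $\P$ be the law of the height process of the infinite forest,
whose excursion measure is $\N^\psi$. Under $\P$, if $S$ is a finite stopping time, then
$(H_{S+t}-\min_{[S,S+t]}H,\ t\geq0)$ has law $\P$ and is independent of the past
\cite[(1.13) and Lemma 1.4.5]{DLG}.

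Pruning marks arrive at rate $2\beta$ per unit length on the skeleton, and at rate $\Delta_x$ on
each infinite branching point $x$ with mass $\Delta_x$. The tree $\ct_\theta$ is the closed sub-tree
which remains attached to the root after cutting at the marks arrived before time $\theta$. It is
distributed according to $\N^{\psi_\theta}$, see \cite{ADV}.

\subsection{The sub-tree process}\label{sec:sub}
Given $\ct$, leaves are sampled by a Poisson point measure with intensity $dt\,\bm(dx)$. Let
$M_\lambda$ be the number of leaves sampled before time $\lambda$, and $\tau(\lambda)$ the tree spanned
by them and the root. We set $\lambda_\theta=\psi_\theta(\psi^{-1}(\lambda))$ and
$\tau_\theta(\lambda)=\tau(\lambda)\cap\ct_\theta$, with mass $1/\lambda_\theta$ on each of its leaves. By
\cite[Proposition 4.1]{ADH}, on $\{M_\lambda\geq1\}$:
\begin{equation}\label{eq:marg}
(\ct_\theta,\tau_\theta(\lambda))\text{ under }\N^\psi\text{ is distributed as }
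(\ct,\tau(\lambda_\theta))\text{ under }\N^{\psi_\theta}.
\end{equation}

Let $\psi$ be (sub)critical and $\eta=\psi^{-1}(q)$. By \cite[Theorem 3.2.1]{DLG}, given $M_q\geq1$,
$\tau(q)$ is an ordered Galton-Watson tree. Its edge lengths are independent and exponential with
parameter $\Phi(q)$, and its offspring law $\fp_q$ has generating function:
\[
g_q(r)=r+\frac{\psi((1-r)\eta)}{\eta\psi'(\eta)}.
\]
Thus $\fp_q(0)=q/(\eta\Phi(q))\geq1/2$, $\fp_q(1)=0$, and the mean is $1-\psi'(0)/\Phi(q)$. We call
\emph{vertices} the leaves and branching points of $\tau(q)$, so that each vertex $x$ is the top of one
edge. We denote by $k_x$ its number of children.

By \cite[Theorem 5.6]{DW}, given $\tau(q)$, the tree $\ct$ is obtained by grafting independent trees on
the branching points, and a Poisson family of trees along the edges. This family has intensity
$e^{-q\sigma}\mathbf N^\psi$ per unit length. Here $\mathbf N^\psi=2\beta\N^\psi+\int r\pi(dr)\,\P^\psi_r$, and
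$\P_r^\psi$ glues at their roots the atoms of a Poisson measure with intensity $r\N^\psi$. Under
$\mathbf N^\psi$, the integral of $1-e^{-p\sigma}$ is $\Phi(p)-\psi'(0)$, and the height exceeds $w$ with
measure $\psi'(v(w))-\psi'(0)$. Therefore, along an edge:
\begin{enumerate}
\item[(G1)] the grafted mass is a subordinator with Laplace exponent $\Phi(q+\cdot)-\Phi(q)$;
\item[(G2)] trees of height larger than $w$ are grafted at a rate which lies between $1/w-\Phi(q)$ and
$\psi'(v(w))$.
\end{enumerate}
We used here that $\psi'(v(w))\geq1/w$, by \eqref{eq:basic}.

\section{Speed of convergence of the sub-tree processes}\label{sec:results}

We first define the constant which appears in the limit. Let $b\geq1$ be an integer. Consider a finite
discrete tree whose leaves carry signs $\varsigma_x=\pm1$. Starting from the leaves, we set:
\begin{equation}\label{eq:rec}
S_x=\begin{cases}\varsigma_x&\text{if $x$ is a leaf,}\\ \sum_{y\text{ child of }x}F_y&\text{otherwise,}\end{cases}
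\qquad F_x=\max(-b,\min(S_x,b)),\qquad O_x=(S_x-b)^+.
\end{equation}
Take a (sub)critical Galton-Watson tree with offspring law $\fp$ and independent uniform signs. Let $S,F,O,k$
be the values at its first vertex, and set:
\[
\Gamma_b(\fp)=b\,\E[O]/\fp(0).
\]
For $\gamma\in(1,2]$, let $\fp^\gamma$ have generating function $r+(1-r)^\gamma/\gamma$, and set:
\[
K_\gamma(s)=\left(\frac{\gamma^{\gamma-1}(\gamma-1)^{3-\gamma}}{2\gamma-1}\,s^{\gamma-1}\right)^{1/(2\gamma-1)}.
\]
Finally we write $\sigma_\theta^{(a)}=\bm(\ct_\theta^{(a)})$ and
$d^{(a)}_\theta(\lambda)=\dc(\ct^{(a)}_\theta,\tau^{(a)}_\theta(\lambda))$. In the next two theorems,
$a\in(0,\infty]$ is fixed, with $a<\infty$ if $\psi$ is super-critical.

\begin{theo}\label{theo:main}
Let $\psi$ satisfy (H1-4), let $\eps_\lambda$ be given by \eqref{eq:eps}, and let $\theta_1\geq0$.
\begin{enumerate}
\item[(i)] We have $\N^\psi$-a.e.:
\[
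0<\liminf_{\lambda\to\infty}\inf_{\theta\in[0,\theta_1]}\frac{d_\theta^{(a)}(\lambda)}{\eps_\lambda}
\leq\limsup_{\lambda\to\infty}\sup_{\theta\in[0,\theta_1]}\frac{d_\theta^{(a)}(\lambda)}{\eps_\lambda}<\infty.
\]
\item[(ii)] For $\gamma\in(1,2]$, the limit $c_\gamma=\lim_{b\to\infty}\Gamma_b(\fp^\gamma)$ exists and belongs to
$(0,1/4]$, and $c_2\geq1/6$. If $\psi$ is regularly varying at infinity with index $\gamma$, then $\N^\psi$-a.e.:
\[
\lim_{\lambda\to\infty}\sup_{\theta\in[0,\theta_1]}
\left|\frac{d_\theta^{(a)}(\lambda)}{\eps_\lambda}-K_\gamma\big(c_\gamma\sigma_\theta^{(a)}\big)\right|=0.
\]
\end{enumerate}
\end{theo}

For a general branching mechanism, we set $n(p)=\Phi(p)\,\N^\psi[\sigma>1/p]$ and:
\[
\rho_\lambda=h_\lambda+\sup_{1\leq p\leq\lambda}\min\left(\frac1{\Phi(\sqrt{p\lambda})},\frac{n(p)}{\sqrt{p\lambda}}\right).
\]
One should think of $n(p)$ as the number of disjoint sub-trees with mass at least $1/p$, per unit of mass. These
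correspond to the leaves of the mass-erased tree of \cite{DW26}.

\begin{theo}\label{theo:gen}
Let $\psi$ satisfy (H1-3). Then $\N^\psi$-a.e., for all $\lambda$ large enough:
\[
(\log\lambda)^{-11}\rho_\lambda\leq d_0^{(a)}(\lambda)\leq(\log\lambda)^7\rho_\lambda.
\]
\end{theo}

We deduce the result for the distance used in \cite[Theorem 5.1]{ADH}.

\begin{cor}\label{cor:GHP}
Let $\psi$ be (sub)critical and satisfy (H1-4). Then Theorem \ref{theo:main} (i) holds for
$d_{\mathrm{GHP}}(\ct_\theta,\tau_\theta(\lambda))$. If $\psi$ is regularly varying with index $\gamma$, then
$\N^\psi$-a.e., locally uniformly in $\theta\geq0$:
\[
\lim_{\lambda\to\infty}\frac{d_{\mathrm{GHP}}(\ct_\theta,\tau_\theta(\lambda))}{\eps_\lambda}
=\int_0^\infty e^{-a}K_\gamma\big(c_\gamma\sigma^{(a)}_\theta\big)\,da.
\]
\end{cor}

\begin{proof}
By Fubini's theorem, $\N^\psi$-a.e.\ Theorem \ref{theo:main} holds for $a=\infty$ and for almost every $a$. By the
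proof of \cite[Lemma 5.4]{ADH}, we have $d^{(a)}_\theta(\lambda)\leq3(1+\sup\cz)\,d_\theta^{(\infty)}(\lambda)$.
We conclude by Fatou's lemma and dominated convergence.
\end{proof}

\begin{exple}
If $\beta>0$, then $\Phi(p)\sim2\sqrt{\beta p}$ and $\eps_\lambda^3\sim\log\lambda/(4\beta\lambda)$, which gives
\eqref{eq:brown}. If $\psi(u)=u^\gamma$, then:
\[
\dc(\ct,\tau(\lambda))\sim\left(\frac{(\gamma-1)^{3-\gamma}}{\gamma(2\gamma-1)}
\Big(\frac{c_\gamma\sigma}{\lambda}\Big)^{\gamma-1}\log\lambda\right)^{1/(2\gamma-1)}.
\]
The exponent is $1/(d+1)$, where $d=\gamma/(\gamma-1)$ is the dimension of the tree.
\end{exple}

\begin{rem}
The inequality in Section 5.1 of the first arXiv version of \cite{ADH} would give the rate $\lambda^{-1/2+o(1)}$
in the Brownian case. It needs a small correction: the coding map is not $1$-Lipschitz, so the modulus of
continuity must also be applied to the Prohorov term. This does not affect the convergence proved there, and the
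corrected inequality gives $\lambda^{-1/4+o(1)}$.
\end{rem}

\begin{rem}
We have no closed formula for $c_\gamma$. Without (H4), we do not determine the power of $\log\lambda$, so Theorem
\ref{theo:gen} says little when $\rho_\lambda$ is itself logarithmic. In the super-critical case we treat each ball,
but not the integral $d_{\mathrm{GHP}}$, in which the weight $e^{-a}$ competes with the growth of the tree.
\end{rem}

\section{Reduction and rigidity}\label{sec:prelim}

\subsection{Reduction to the sub-critical case}
Let $\theta_0>\psi^{-1}(0)$. Finitely many sub-trees above level $a$ reach level $a+1$, and each of them eventually
contains a sampled leaf below level $a+1$. Hence, for large $\lambda$, the trees $\tau^{(a)}_\theta(\lambda)$ depend only
on $\ct^{(a+1)}$ and on the marks and sampled leaves it carries. By equivalence of the laws (or by \eqref{eq:gir} if
$a=\infty$), we can replace $\N^\psi$ by $\N^{\psi_{\theta_0}}$.

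This replaces $\Phi$ by $\Phi(\cdot+\psi(\theta_0))$, and changes $\N^\psi[\sigma>1/p]$ by at most $\theta_0$. So
$\eps_\lambda$ is replaced by an equivalent, and $\rho_\lambda$ changes by a bounded factor. For both mechanisms we have,
locally uniformly in $\theta$:
\begin{equation}\label{eq:norm}
\lambda_\theta=\lambda\,(1+O(\lambda^{-1/2})).
\end{equation}
As $\eps_\lambda\geq c\lambda^{-1/3}$ by \eqref{eq:basic}, the change of normalization is negligible in Theorem
\ref{theo:main}. There is no such change when $\theta=0$. For Theorem \ref{theo:gen}, we shall prove the bounds with the
exponents $-10$ and $6$, up to constants. So \emph{from now on we assume $\psi'(0)>0$ and $\psi''(0)<\infty$}.

We write $L=\log\lambda$ and $\sigma^{(a)}=\sigma_0^{(a)}$. We fix $R>1$ and set:
\[
\Omega_R=\{1/R\leq\sigma^{(a)}\leq\sigma\leq R,\ \sup\cz\leq R\}.
\]
A property holds \emph{with high probability} (w.h.p.) if the $\N^\psi$-measure of its failure on $\Omega_R$ is
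$O(\lambda^{-10})$. The constants $c,C$ may depend on $\psi$, $R$ and the other fixed parameters. The terms $o(\cdot)$ are
deterministic. When we use Chernoff type bounds, the errors are smaller than any power of $\lambda$. So they survive
polynomial union bounds, and the factor $\N^\psi[M_q\geq1]$.

Let $\nu$ be the mass measure of $\tau(\lambda)$, and $W=\nu-\bm$. We set:
\[
D_\lambda=\dc\big((\ct^{(a)},\bm),(\ct^{(a)},\nu)\big)\leq P_\lambda=\dP\big(\bm|_{\ct^{(a)}},\nu|_{\ct^{(a)}}\big),
\]
where $\dP$ is computed in $\ct^{(a)}$. Clearly $|d_0^{(a)}(\lambda)-D_\lambda|\leq\dH(\ct,\tau(\lambda))$.

\subsection{Modulus of continuity}
Let $\omega(u)=\sup\{d(\langle s\rangle,\langle t\rangle);\ |s-t|\leq u\}$. This function is sub-additive.

\begin{lem}\label{lem:mod}
Let $p=p(\lambda)\in[1,\lambda^2]$. W.h.p., we have $\omega(L/p)\leq90\,Lh_p$.
\end{lem}

\begin{proof}
Under $\P$, let $T_y$ be the hitting time of $y$ by $H$, and mark the time axis at rate $p$. Then $\E[e^{-pT_y}]$ is the
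probability that $T_y$ precedes the first mark. In that case the first excursion which reaches $y$ comes no later than the
first marked excursion. So $\E[e^{-pT_y}]\leq v(y)/\psi^{-1}(p)$, which is at most $1/3$ for $y=3h_p$ by \eqref{eq:basic}.
Restarting at the times $T_{jy}$, we get $\P(T_{ky}\leq2L/p)\leq\lambda^23^{-k}$.

Take $k=\lceil14L\rceil$ and restart at the multiples of $L/p$. On any fixed bounded time interval, outside an event of
probability $O(\lambda^{-10})$, we get $H_t-H_s\leq ky$ for $s\leq t\leq s+L/p$. The first excursion longer than $1/R$ has law
$\N^\psi[\,\cdot\,|\,\sigma>1/R]$ and is independent of its starting time. So the same bound holds w.h.p. By time reversal it
also holds for $H_s-H_t$. Hence $\omega(L/p)\leq2ky$.
\end{proof}

For $1\leq q\leq2\lambda$, w.h.p.\ the spacings of a Poisson process with rate $q$ on $[0,R]$ are less than $20L/q$. In
particular, w.h.p.:
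\begin{equation}\label{eq:dH}
|d_0^{(a)}(\lambda)-D_\lambda|\leq\dH(\ct,\tau(\lambda))\leq CLh_\lambda.
\end{equation}

\subsection{Necks and rigidity}
Let $\tau(q)$ be spanned by an auxiliary sample with rate $q$, and set $r=1/(L\Phi(q))$. An edge of $\tau(q)$ is \emph{long} if
its length is at least $4r$, which has probability $1-o(1)$. An \emph{$\eps$-neck} is a pair of points $y^-,y^+$, with
$|y^-|<|y^+|$, in the lowest segment of length $r$ of a long edge, such that for all $y\in\ct$:
\begin{equation}\label{eq:neck}
|y^+|-2\eps<|y\wedge y^+|\leq|y^-|\quad\Longrightarrow\quad|y|\leq|y^+|-\eps.
\end{equation}
A neck splits $\ct$ into a closed \emph{upper side} $\ct_{y^+}$, a closed \emph{lower side} $\{|y\wedge y^+|\leq|y^-|\}$, and a
\emph{middle}. The \emph{mass} of the neck is the $\bm$-measure of its middle.

\begin{lem}\label{lem:rigid}
Let $1\leq q\leq\lambda$ and $h_\lambda\leq\eps\leq r/L^5$. W.h.p., the following holds for every finite family of $\eps$-necks
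whose edges are contained in $\ct^{(a)}$. Let $M$ be the sum of their masses. Let $A$ be the set of points of $\ct^{(a)}$ which
belong to no middle and to an odd number of upper sides. Then:
\[
D_\lambda\geq\min\big(\eps,\,W(A)-M\big).
\]
\end{lem}

\begin{proof}
The idea is that a long edge can be recognized from the positions of the high trees grafted on it. Set $w=r/L^3$. For
$y\in\ct$ and $t>0$, let:
\[
\Pi_t(y)=\{|y\wedge z|;\ z\in\ct,\ |z|>|y\wedge z|+t\}.
\]
Let $e$ be a long edge which starts at height $s$, and let $x_e$ be its point at height $s+3r$. Let $\Sigma(y)$ be the
$2\eps$-neighborhood of $\Pi_{2w}(y)\cap[s+r,s+2r]$.

\emph{Step 1.} We claim that w.h.p.\ every long edge has the following two properties.
\begin{enumerate}
\item[(a)] The set $\Pi_w(x_e)\cap(s,s+3r)$ has at most $12L^4$ points.
\item[(b)] There is no $y$ such that $|y|\geq s+5r/2$, $|y\wedge x_e|<s+r$, $\Leb(\Sigma(y))\leq r/4$ and
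$\Pi_{3w}(x_e)\cap[s+5r/4,s+7r/4]\subset\Sigma(y)$.
\end{enumerate}
Let $p$ satisfy $h_p=w$, so that $p\in[1,\lambda]$ for large $\lambda$. By \eqref{eq:basic}, $w\leq h_\lambda+L/\Phi(p)$, and thus
$\psi'(v(w))=\Phi(p)\leq2L/w$. By (G2), the number of points in (a) is Poisson with mean at most $6L^4$. This gives (a).

Consider the sets $\Sigma(y)$ with $|y|\geq s+5r/2$ and $|y\wedge x_e|<s+r$. Each is determined by the ancestor of $y$ at height
$s+9r/4$, above which lies a sub-tree of height at least $r/4$. W.h.p.\ $\omega(L/\lambda)<r/4$, and then these disjoint sub-trees
have mass at least $L/\lambda$. So there are at most $R\lambda$ such sets. They do not depend on the trees grafted on $e$ above height
$s+r$. By (G2), each one with measure at most $r/4$ satisfies the inclusion in (b) with conditional probability at most:
\[
\exp\Big(-\frac r4\Big(\frac1{3w}-\Phi(q)\Big)\Big)\leq e^{1-L^3/12}.
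\]
A union bound proves the claim.

\emph{Step 2.} Assume $D_\lambda<\eps'\leq\eps$, and let $\sim$ be the relation associated with $\eps'$. Let $e\subset\ct^{(a)}$ be a
long edge, and take $y_e$ with $x_e\sim y_e$. In the definition of $\Pi_{3w}(x_e)$ and $\Pi_{2w}(y_e)$ below height $s+2r$, the
point $z$ can be chosen in $\ct^{(a)}$. Applying \eqref{eq:rel} to $z$ and a point related to it, and using $3\eps\leq w$, we get two
inclusions. First, $\Pi_{3w}(x_e)\cap[s+5r/4,s+7r/4]\subset\Sigma(y_e)$. Second, $\Sigma(y_e)$ is contained in the $4\eps$-neighborhood of
$\Pi_w(x_e)\cap(s,s+3r)$. By (a), $\Leb(\Sigma(y_e))\leq96L^4\eps\leq r/4$. So (b) forces $|y_e\wedge x_e|\geq s+r$.

Therefore, for a neck in $e$, the point $y^+$ is an ancestor of both $x_e$ and $y_e$. By \eqref{eq:rel}, $x\sim y$ implies
$\big||x\wedge y^+|-|y\wedge y^+|\big|<2\eps$. If $x$ and $y$ were on opposite sides of the neck, \eqref{eq:neck} would give
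$\big||x|-|y|\big|\geq\eps$, which contradicts \eqref{eq:rel}. Hence a point related to a point of the closed set $A$ belongs to $A$
or to a middle. Then \eqref{eq:relP} gives $W(A)\leq M+\eps'$. We conclude by letting $\eps'$ decrease to $D_\lambda$.
\end{proof}

\section{Galton-Watson trees with signed leaves}\label{sec:signed}

The recursion \eqref{eq:rec} is the dynamic programming used for parsimony problems, see Sankoff \cite{Sa}. It is also a two-sided
relative of the flux in parking on trees, see \cite{GP}. Join the first vertex to an extra root by an edge. A \emph{coloring} is a map
$\chi$ from the vertices to $\{0,1\}$, with the extra root colored $0$. Let $\partial\chi$ be the set of edges whose ends have different
colors, and set:
\[
V(\chi)=\sum_{x\text{ leaf}}\chi(x)\varsigma_x-b\,\#\partial\chi.
\]

\begin{lem}\label{lem:dp}
We have $V(\chi)\leq\sum_x\chi(x)O_x$ for every coloring, and $\max_\chi V(\chi)=\sum_xO_x$.
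\end{lem}

\begin{proof}
With $\bar x$ the parent of $x$, a summation by parts gives:
\[
\sum_{x\text{ leaf}}\chi(x)\varsigma_x=\sum_x\chi(x)(S_x-F_x)+\sum_x(\chi(x)-\chi(\bar x))F_x.
\]
The inequality follows. For the equality, start from the root and set $\chi(x)=1$ if $S_x>b$, $\chi(x)=0$ if $S_x<-b$, and
$\chi(x)=\chi(\bar x)$ otherwise.
\end{proof}

Given an integer $J$, a vertex is \emph{small} if it has at most $J$ descendants among the vertices, itself included.

\begin{lem}\label{lem:Gamma}
We have $\Gamma_b(\fp)\leq1/4$ for every (sub)critical $\fp$, and $\Gamma_b(\fp^2)\geq1/6$. Under (H4):
\begin{enumerate}
\item[(i)] There is $c>0$ such that $\liminf_{q\to\infty}\Gamma_b(\fp_q)\geq c$ for all $b$.
\item[(ii)] Under $\fp_q$, we have $\lim_{J\to\infty}\liminf_{q\to\infty}\E[k;\text{ the first vertex is small}]=1$.
\item[(iii)] If $\psi$ is regularly varying with index $\gamma$, then $\lim_{q\to\infty}\Gamma_b(\fp_q)=\Gamma_b(\fp^\gamma)$.
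\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, $\E[S^2]=\fp(0)+\E[k]\,\E[F^2]$. So $\E[S^2-F^2]\leq\fp(0)$, with equality in the critical case. Now
$S^2-F^2=(|S|-b)^+(|S|+b)$ and $\E[(|S|-b)^+]=2\E[O]$. When $|S|>b$, the factor $|S|+b$ is at least $2b$, and it is at most $3b$ for
binary trees. This gives the first two bounds.

(i) Let $\eta=\psi^{-1}(q)$, $\Gamma=\Gamma_b(\fp_q)$, and $u(y)=1-\E[\cos(yF)]$ for $0<y\leq1/b$. By definition of $g_q$:
\[
\E[\cos(yS)-\cos(yF)]=\fp_q(0)\Big(\frac{\psi(\eta u(y))}{q}-(1-\cos y)\Big).
\]
The left-hand side is at most $2y\,\E[O]$ in absolute value. So:
\begin{equation}\label{eq:four}
\Big|\frac{\psi(\eta u(y))}{q}-(1-\cos y)\Big|\leq\frac{2y\Gamma}{b}.
\end{equation}
Take $y=t/b$ with $t\leq1/2$. As $|F|\leq b$, we have $u(2y)\geq4\cos^2(t/2)\,u(y)$. By (H4) and convexity, we can fix $t$ and $c'>0$,
depending only on $\psi$, such that $\psi(4\cos^2(t/2)z)\geq4(1+c')\psi(z)$ for large $z$. This applies to $z=\eta u(y)$ for large $q$,
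because $u(y)\geq(1-\cos y)/2$. Using \eqref{eq:four} at $y$ and $2y$, and $1-\cos2y\leq4(1-\cos y)$, we get
$c'(1-\cos y)\leq(3+2c')\,y\Gamma/b$. Hence $\Gamma\geq c't/(9+6c')$.

(ii) The laws $\fp_q$ are tight. We have $1-g_q'(1-t)=\psi'(t\eta)/\psi'(\eta)$, and by (H4) its upper limit as $q\to\infty$ tends to $0$
with $t$. So any limit point $\fp$ is critical with $\fp(1)=0$, and the corresponding tree is a.s.\ finite. For fixed $J$, the expectation
in (ii) is a polynomial in finitely many $\fp(i)$, and it increases to $1$ with $J$ for such a limit point. Then (ii) follows by
compactness.

(iii) We have $\fp_q\to\fp^\gamma$. We conclude with (ii), since $O\leq bk$.
\end{proof}

We now put independent uniform signs on the leaves of $\tau(q)$. The next proof uses the usual coding of fringe sub-trees by an i.i.d.\
sequence, see for instance Janson \cite{Ja}.

\begin{lem}\label{lem:LLN}
Assume (H4) and $\lambda^{1/4}\leq q\leq\lambda$. Fix $b$, $\delta>0$, and a function $t_\lambda\to0$. There is $J$ such that w.h.p.\
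$\tau(q)$ has $O(q)$ edges, $o(q)$ of them meet $\{a-t_\lambda\leq|x|\leq a+t_\lambda\}$, and both
\[
\frac bq\sum_{x\in\ct^{(a)}}O_x\qquad\text{and}\qquad\frac bq\sum_{x\in\ct^{(a)},\ x\text{ small}}O_x
\]
are within $\delta$ of $\Gamma_b(\fp_q)\,\sigma^{(a)}$.
\end{lem}

\begin{proof}
W.h.p.\ there are at most $4Rq$ vertices, and all edges have length at most $L^2/\Phi(q)=o(1)$. In depth-first order, the offspring numbers
and the signs are the first terms of an i.i.d.\ sequence. Let $\phi(x)$ be one of $1$, $\mathbf 1_{\{x\text{ leaf}\}}$,
$k_x\mathbf 1_{\{x\text{ small}\}}$ and $O_x\mathbf 1_{\{x\text{ small}\}}$. It is a bounded function of $J$ consecutive terms of the sequence.

Split the vertices into groups of $\lceil q^{3/4}\rceil$ consecutive ones. By Hoeffding's inequality, w.h.p.\ the average of $\phi$ on each
complete group is $\E[\phi]+o(1)$. In particular, at least a third of its vertices are leaves. The first visits of the vertices of a group
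span at most $\lceil q^{3/4}\rceil+1$ spacings of the sample. So all groups have diameter $o(1)$, by Lemma \ref{lem:mod} and \eqref{eq:H4}.

On $\Omega_R$, a slab of width $o(1)$ has mass $o(1)$, so w.h.p.\ it contains $o(q)$ leaves. Hence the groups which come within $o(1)$ of level
$a$ contain $o(q)$ vertices. This gives the claim on edges. As w.h.p.\ $\ct^{(a)}$ contains $q\sigma^{(a)}+o(q)$ leaves of $\tau(q)$, it also gives:
\[
\sum_{x\in\ct^{(a)}}\phi(x)=q\sigma^{(a)}\,\frac{\E[\phi]}{\fp_q(0)}+o(q).
\]
Finally, $\sum_{x\in\ct^{(a)}}k_x$ is at most the number of vertices in $\ct^{(a)}$ plus $o(q)$. So the sum of $k_x$ over the vertices of
$\ct^{(a)}$ which are not small is at most $2Rq\,(1-\E[k;\text{small}])+o(q)$. We conclude with $O_x\leq bk_x$ and Lemma \ref{lem:Gamma} (ii).
\end{proof}

\section{The regular case}\label{sec:regular}

In this section we assume (H4). Let $Q=\lambda\eps_\lambda L$, so that $\eps_\lambda\Phi(Q)=L$. By \eqref{eq:basic} and \eqref{eq:H4}, for large
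$\lambda$:
\begin{equation}\label{eq:scales}
c\lambda^{-1/3}\leq\eps_\lambda\leq\lambda^{-c},\qquad h_\lambda\leq\lambda^{-c}\eps_\lambda,\qquad
\ell_\lambda:=-\frac1L\log\big(\eps_\lambda\Phi(\lambda\eps_\lambda^2)\big)\in[c,1].
\end{equation}
Given $\xi,\zeta>0$ and an integer $b$, we set:
\[
\eps=\xi\eps_\lambda,\qquad\kappa=\frac{\zeta}{\lambda\eps_\lambda}=\frac{\zeta L}Q,\qquad q=\frac{b^2}{\lambda\kappa^2},
\]
\[
I_\lambda=\frac1L\sup_{p>0}\big(\eps\Phi(p)-p\kappa\big)=\sup_{y>0}\Big(\xi\,\frac{\Phi(yQ)}{\Phi(Q)}-\zeta y\Big).
\]
Roughly speaking, an edge of $\tau(q)$ contains $\lambda^{\ell_\lambda}$ segments of length $\eps$, and each one carries a mass less than $\kappa$ with
probability $\lambda^{-I_\lambda}$. Theorem \ref{theo:main} will follow from the next Proposition.

\begin{prop}\label{prop:key}
Let $\xi,\zeta,\delta_0>0$. For every $b$ large enough, the following holds.
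\begin{enumerate}
\item[(i)] If $\liminf(I_\lambda-\ell_\lambda)>0$, then w.h.p.\
$P_\lambda/\eps_\lambda\leq\max\big(\xi,\Gamma_b(\fp_q)\sigma^{(a)}/\zeta\big)+\delta_0$.
\item[(ii)] If $\limsup(I_\lambda-\ell_\lambda)<0$, then w.h.p.\
$D_\lambda/\eps_\lambda\geq\min\big(\xi,\Gamma_b(\fp_q)\sigma^{(a)}/\zeta\big)-\delta_0$.
\end{enumerate}
\end{prop}

\subsection{Coupling with a signed sample}
We first parametrize the ball. Let $\Lambda(s)=\Leb\{r\leq s;\ H_r\leq a\}$, and
$\langle t\rangle_a=\langle\inf\{s;\ \Lambda(s)>t\}\rangle$ for $t\in[0,\sigma^{(a)})$. This map sends the Lebesgue measure to $\bm|_{\ct^{(a)}}$, and
the preimage of each $\ct_x$ is an interval. We also have:
\begin{equation}\label{eq:moda}
d(\langle t\rangle_a,\langle t'\rangle_a)\leq2\omega(u)\qquad\text{if }|t-t'|<u.
\end{equation}
Indeed, let $s\leq s'$ be the original times. If $H\geq a-\omega(u)$ on $[s,s']$, then \eqref{eq:moda} is clear. Otherwise $H_r<a-\omega(u)$ for some
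$r\in[s,s']$, so $H\leq a$ on $[r-u,r+u]$, and this forces $s'-s=|t-t'|$.

We generate both the sample with rate $\lambda$ and the signed sample with rate $q$ on $\ct^{(a)}$ as images of Poisson processes on $\R_+$, independent
of $\ct$. We view $W$ as a signed measure on $\R_+$. Let $Y$ be the signed measure which gives mass $\varsigma_x\kappa/b$ to each point $x$ of the signed
sample. The next proof uses the truncated variation, see \cite{Lo}.

\begin{lem}\label{lem:couple}
Let $\delta>0$. For every $b$ large enough, the two processes can be coupled so that w.h.p., for all $k$ and all unions $U\subset[0,R]$ of $k$ intervals:
\[
|W(U)-Y(U)|\leq\delta\,(\kappa k+\eps_\lambda/\zeta).
\]
\end{lem}

\begin{proof}
Let $u=\lambda\kappa^2$. On $[0,1]$, the processes $f(t)=W([0,ut])/\kappa$ and $f'(t)=Y([0,ut])/\kappa$ are centered L\'evy processes with variance $t$. Their
jumps have sizes $1/(\lambda\kappa)$ and $1/b$. Both converge to Brownian motion as $\lambda$ and $b$ go to infinity.

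Let $\mathrm{TV}_\delta(f)=\sup\sum_i(|f(t_i)-f(s_i)|-\delta)^+$, the supremum being over disjoint intervals. Let $N$ be the number of successive times in
$[0,1]$ at which $f$ has moved by $\delta/8$. If the jumps are less than $\delta/8$, then $\mathrm{TV}_{\delta/2}(f)\leq N\delta/4$. By Kolmogorov's inequality,
each move takes a time at least $\delta^2/128$ with probability at least $1/2$. So $N$ has an exponential tail, uniformly in $\lambda$. The same holds for $f'$,
uniformly in $b$. Hence $\mathrm{TV}_\delta(f-f')\leq\mathrm{TV}_{\delta/2}(f)+\mathrm{TV}_{\delta/2}(f')$ has a uniform exponential tail. It vanishes when
$\|f-f'\|_\infty\leq\delta/2$. By Donsker's theorem and Skorokhod's representation, for large $b$ and $\lambda$ there is a coupling with
$\E[\mathrm{TV}_\delta(f-f')]\leq\delta$.

Use independent copies of this coupling on the $B=\lceil R/u\rceil$ first blocks of length $u$. As $B\geq c\lambda^{1/3}$, w.h.p.\ the truncated variations add up
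to at most $2\delta B$. The blocks cut $U$ into at most $k+B$ intervals, so $|W(U)-Y(U)|\leq\delta\kappa(k+3B)$. As $\kappa/u=\eps_\lambda/\zeta$, it remains to change
$\delta$.
\end{proof}

Since $\kappa q/b^2=\eps_\lambda/\zeta$, Lemma \ref{lem:LLN} gives w.h.p., whether the sum is restricted to small vertices or not:
\begin{equation}\label{eq:LLN}
\Big|\frac\kappa b\sum_{x\in\ct^{(a)}}O_x-\frac{\eps_\lambda}\zeta\,\Gamma_b(\fp_q)\sigma^{(a)}\Big|\leq\frac{\delta\eps_\lambda}{\zeta}.
\end{equation}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition \ref{prop:key} (i)]
Let $\delta\in(0,1/6)$.

\emph{Step 1: thick edges.} For a segment $\mathcal I$ of an edge of $\tau(q)$, let $\mu(\mathcal I)$ be the total mass of the trees with height at most
$\delta\eps$ grafted on its interior. By \eqref{eq:H4}, $\psi'(v(\delta\eps))\leq C/(\delta\eps)$, and $\Phi(q)=o(1/\eps)$. So (G1) and (G2) give, for $\mathcal I$ of
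length $t$:
\[
\E\big[e^{-p\mu(\mathcal I)}\big]\leq\exp\Big(-t\Big(\Phi(p)-\frac C{\delta\eps}\Big)\Big).
\]
We say that an edge is \emph{thick} if its length is at least $\eps$, its two end segments of length $\delta\eps$ satisfy $\mu\geq2\kappa$, and all its segments of
length $(1+4\delta)\eps$ satisfy $\mu\geq(1+3\delta)\kappa$.

The first condition holds with probability $1-o(1)$. So does the second one: take $p=1/\kappa$, and note that $\eps\Phi(1/\kappa)\geq c\sqrt L$ by \eqref{eq:basic}.
For the third one, it is enough to check the segments of length $(1+3\delta)\eps$ which start on a grid with mesh $\delta\eps$. Their expected number is
$O(\lambda^{\ell_\lambda})$, and each one fails with probability $O(\lambda^{-I_\lambda})$ by Chernoff's bound. Edges are independent given the shape. So w.h.p.\ all but
$o(q)$ edges are thick.

\emph{Step 2: cells.} By Lemma \ref{lem:mod}, with $p$ a large multiple of $Q$, and \eqref{eq:H4}, there is $c_\delta\in(0,1)$ such that w.h.p.\
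$2\omega(c_\delta\kappa)\leq\delta\eps$. Cut $[0,\sigma^{(a)})$ into cells of length $c_\delta\kappa$, the last one being possibly shorter. By \eqref{eq:moda}, their images
have diameter at most $\delta\eps$. As $q\kappa=O(\eps_\lambda)\leq\lambda^{-c}$, w.h.p.\ each cell contains at most $K_0$ points of the signed sample. Neither $c_\delta$ nor
$K_0$ depends on $b$. We take $b\geq K_0/(\delta c_\delta)$, and large enough for Lemma \ref{lem:couple} to hold with the parameter $\delta c_\delta$.

\emph{Step 3.} Let $A\subset\ct^{(a)}$ be closed and non-empty. Set $f=d(\cdot,A)/\eps$ and $A'=\{x\in\ct^{(a)};\ f(x)<1+11\delta\}$. Let $U$ be the union of the cells whose
image meets $A$, so that $f\leq\delta$ on the image of $U$. Set $G=\bm(A')-\Leb(U)$. Then:
\begin{equation}\label{eq:up1}
\nu(A)-\bm(A')\leq W(U)-G.
\end{equation}
Each component of $U$ but the last is followed by a cell outside $U$ on which $f\leq2\delta$. So $U$ has at most $1+G/(c_\delta\kappa)$ components, and Lemma
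\ref{lem:couple} gives:
\begin{equation}\label{eq:up2}
W(U)\leq Y(U)+\delta G+\delta\kappa+\delta\eps_\lambda/\zeta.
\end{equation}

Color a vertex $x$ of $\tau(q)$ by $\chi(x)=1$ if $x\in\ct^{(a)}$ and $f(x)\leq4\delta$, and by $0$ otherwise. The leaves coming from $U$ have color $1$. The other leaves with
color $1$ come from cells outside $U$ on which $f\leq5\delta$, so there are at most $K_0(1+G/(c_\delta\kappa))$ of them. By Lemma \ref{lem:dp}:
\begin{equation}\label{eq:up3}
Y(U)\leq\frac\kappa b\sum_{x\in\ct^{(a)}}O_x+\kappa\,\#\partial\chi+\delta G+\kappa.
\end{equation}

By Step 1 and Lemma \ref{lem:LLN}, all but $o(q)$ edges of $\partial\chi$ are thick, lie below level $a-\delta\eps$ and do not contain the root. Such an edge has one end where
$f\leq4\delta$ and one end where $f>4\delta$. If $f\leq1+8\delta$ at the second end, let $\mathcal I$ be the end segment of length $\delta\eps$ there. Otherwise, let $\mathcal I$ be a
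segment of length $(1+4\delta)\eps$ on which $4\delta\leq f\leq1+8\delta$. In both cases $\mu(\mathcal I)\geq(1+3\delta)\kappa$, and the trees counted in $\mu(\mathcal I)$ lie in
$A'\cap\{f>\delta\}$. They are disjoint for different edges. Hence:
\[
\kappa\,\#\partial\chi\leq\frac G{1+3\delta}+o(\kappa q)\leq(1-2\delta)G+o(\eps_\lambda).
\]
When we combine this with \eqref{eq:LLN}--\eqref{eq:up3}, the terms in $G$ cancel. As $\kappa=o(\eps_\lambda)$, we get w.h.p., for all $A$:
\[
\nu(A)-\bm(A')\leq\frac{\eps_\lambda}\zeta\big(\Gamma_b(\fp_q)\sigma^{(a)}+2\delta+o(1)\big).
\]
Apply this to the closed set $\ct^{(a)}\setminus A'$, and use that w.h.p.\ $|W(\ct^{(a)})|\leq L\lambda^{-1/2}=o(\eps_\lambda)$. This gives the same bound for $\bm(A)-\nu(A')$. We
conclude by taking $\delta$ small.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Proposition \ref{prop:key} (ii)]
Let $\delta\in(0,1/12)$ and $\eps'=(1-6\delta)\eps$. By \eqref{eq:scales}, Lemma \ref{lem:rigid} applies with $\eps'$.

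\emph{Step 1: most edges contain a light neck.} By concavity and \eqref{eq:H4}, $c\Phi(p)/p\leq\Phi'(p)\leq\Phi(p)/p$ for $p\geq1$. As $\kappa/\eps=\zeta\Phi(Q)/(\xi Q)$, we deduce
from \eqref{eq:basic} that $\eps\Phi'(p)=\kappa$ has a solution $p\in[cQ,CQ]$. This $p$ achieves the supremum in $I_\lambda$.

Let $X$ be the mass grafted on a segment of length $(1-5\delta)\eps$, and tilt its law by $e^{-(p-q)X}$. By (G1), the tilted mean is $(1-5\delta)\kappa$. The tilted variance is at most
$\eps|\Phi''(p)|\leq2\eps\Phi(p)/p^2=O(\kappa^2/L)$. So under the tilted law, $X$ is within $\kappa L^{-1/3}$ of its mean with probability $1-o(1)$. As $p\kappa=O(L)$ and
$q\kappa\to0$, undoing the tilt gives:
\[
\P\big(X\leq(1-4\delta)\kappa\big)\geq\lambda^{-(1-5\delta)I_\lambda-o(1)}\geq\lambda^{-I_\lambda-o(1)}.
\]

Consider a segment of length $2\eps'$ with top $y^+$, and let $y^-$ be its point at distance $(1+\delta)\eps'\leq(1-5\delta)\eps$ from $y^+$. Condition \eqref{eq:neck} holds for $\eps'$
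if no tree higher than $\delta\eps'$ is grafted on the part of the segment below $y^-$. By (G2) and \eqref{eq:H4}, this has probability at least $e^{-C/\delta}$, independently of the
mass grafted between $y^-$ and $y^+$. The lowest part of a long edge contains $\lambda^{\ell_\lambda-o(1)}$ disjoint such segments. So an edge contains an $\eps'$-neck with mass at most
$(1-4\delta)\kappa$ with probability $1-o(1)$. By independence, w.h.p.\ all but $o(q)$ edges do.

\emph{Step 2.} Consider the maximal sub-trees of $\tau(q)$ made of a small vertex, the edge below it and its descendants. Keep those which are contained in $\ct^{(a)}$ and have such a neck
in each edge. By Step 1 and Lemma \ref{lem:LLN}, only $o(q)$ of those which meet $\ct^{(a)}$ are discarded. By Lemma \ref{lem:dp}, each of them has $\sum O_x\leq J$.

Choose an optimal coloring in each kept sub-tree, and give color $0$ to all other vertices. Let $k=\#\partial\chi$. Choose one light neck in each edge of $\partial\chi$, and let $A$ and $M$ be
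as in Lemma \ref{lem:rigid}. The leaves of $\tau(q)$ in $A$ are those with color $1$, so:
\[
Y(A)\geq\frac\kappa b\sum_{x\in\ct^{(a)},\ x\text{ small}}O_x+\kappa k-o(\eps_\lambda),\qquad M\leq(1-4\delta)\kappa k.
\]
The preimage of $A$ is a Boolean combination of $2k$ intervals, hence a union of at most $4k$ intervals. By Lemma \ref{lem:couple}, $W(A)\geq Y(A)-4\delta\kappa k-\delta\eps_\lambda/\zeta$. With
\eqref{eq:LLN}, we get:
\[
W(A)-M\geq\frac{\eps_\lambda}\zeta\big(\Gamma_b(\fp_q)\sigma^{(a)}-2\delta-o(1)\big).
\]
We conclude by Lemma \ref{lem:rigid}, taking $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
\emph{Step 1: $\theta=0$, with high probability.} For $\zeta=1$, we have $\xi-1\leq I_\lambda\leq\xi+\xi^2$ by \eqref{eq:basic}. So Proposition \ref{prop:key} (i) applies with $\xi=3$, and
(ii) applies with $\xi$ small. By Lemma \ref{lem:Gamma}, \eqref{eq:dH} and \eqref{eq:scales}, w.h.p.:
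\begin{equation}\label{eq:whp1}
c\leq d_0^{(a)}(\lambda)/\eps_\lambda\leq C.
\end{equation}

Now let $\psi$ be regularly varying with index $\gamma$. Then $\Phi$ has index $1-1/\gamma$, and $\eps_\lambda=\lambda^{-(\gamma-1)/(2\gamma-1)+o(1)}$. We get:
\[
\lim I_\lambda=\sup_{y>0}\big(\xi y^{1-1/\gamma}-\zeta y\big)=\frac{(\gamma-1)^{\gamma-1}}{\gamma^\gamma}\,\xi^\gamma\zeta^{1-\gamma},
\qquad\lim\ell_\lambda=\frac{(\gamma-1)^2}{\gamma(2\gamma-1)}.
\]
For $s>0$, these limits are equal when $\xi=K_\gamma(s)$ and $\zeta=s/K_\gamma(s)$. With this $\zeta$, part (i) of Proposition \ref{prop:key} applies to any larger $\xi$, and part (ii) to any
smaller $\xi$. Let $\underline c\leq\overline c$ be the lower and upper limits of $\Gamma_b(\fp^\gamma)$; they are positive by Lemma \ref{lem:Gamma}. Let $s$ run over a fine finite grid of
$[\underline c/R,\overline cR]$. In (i) choose $b$ with $\Gamma_b(\fp^\gamma)$ close to $\underline c$, and in (ii) choose it with $\Gamma_b(\fp^\gamma)$ close to $\overline c$. Using Lemma
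\ref{lem:Gamma} (iii), we get for every $\delta>0$, w.h.p.:
\begin{equation}\label{eq:whp2}
K_\gamma(\overline c\,\sigma^{(a)})-\delta\leq D_\lambda/\eps_\lambda\leq P_\lambda/\eps_\lambda\leq K_\gamma(\underline c\,\sigma^{(a)})+\delta.
\end{equation}
This forces $\underline c=\overline c$. So $c_\gamma$ exists, and the bounds on it come from Lemma \ref{lem:Gamma}. By \eqref{eq:dH}, we may replace $D_\lambda$ by $d_0^{(a)}(\lambda)$ in the lower
bound and $P_\lambda$ by $d_0^{(a)}(\lambda)$ in the upper bound.

\emph{Step 2: a grid of parameters.} A.e., there is $R$ such that $\ct_\theta\in\Omega_R$ for all $\theta\leq\theta_1+1$, by monotonicity. By \eqref{eq:marg} and \eqref{eq:gir}, the law of
$(\ct_\theta,\tau_\theta(\lambda))$ is dominated by that of $(\ct,\tau(\lambda_\theta))$ under $\N^\psi$. Moreover $\eps_{\lambda_\theta}\sim\eps_\lambda$, by \eqref{eq:norm}. By the Borel-Cantelli lemma,
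a.e.\ the conclusions of Step 1 hold for $d^{(a)}_\theta(j)$ and $\sigma_\theta^{(a)}$, for all large integers $j$ and all $\theta\leq\theta_1+1$ which are multiples of $j^{-4}$.

\emph{Step 3: interpolation.} Let $\mathrm w(x)$ be the total rate of pruning marks on the ancestral line of $x$. We have
$\N^\psi[\int e^{-\theta\mathrm w}d\bm]=\N^{\psi_\theta}[\sigma]=1/\psi'(\theta)$, and thus $\N^\psi[\int\mathrm w\,d\bm]=\psi''(0)/\psi'(0)^2<\infty$. By the strong law of large numbers, the total rate of
marks on $\tau(j+1)$ is a.e.\ $O(j)$. So the conditional probability that two of them arrive in the same interval of the grid is $O(j^{-2})$. Hence a.e., for large $j$, every $\theta\leq\theta_1$ has a
neighbor $\theta'$ in the grid such that $\tau_\theta(j+1)=\tau_{\theta'}(j+1)$.

Then $\ct_\theta$ and $\ct_{\theta'}$ contain the same sampled leaves at time $j+1$. The family $(\ct_\theta)$ is nested and independent of the sample, given $\ct$. So the number of these leaves in
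$\ct_\theta$ is a Poisson process with rate $j+1$ evaluated at $\bm(\ct_\theta)$. By the bound on spacings, $\ct_\theta$ and $\ct_{\theta'}$ differ by a set of mass $O(\log j/j)$.

Let $\lambda\in[j,j+1]$. The balls of radius $a$ of $\ct_\theta$, $\ct_{\theta'}$ and $\tau_\theta(\lambda)=\tau_{\theta'}(\lambda)$ contain $\tau^{(a)}_{\theta'}(j)$, and lie within distance $\dH(\ct,\tau(j))$
of it. For large $j$ we have $M_{j+1}-M_j\leq\log j$. So, by \eqref{eq:norm}, the mass measures of $\tau_\theta(\lambda)$ and $\tau_{\theta'}(j)$ differ by $O(j^{-1/2})$ in total variation. By \eqref{eq:dH} and
\eqref{eq:scales}, we get $d^{(a)}_\theta(\lambda)=d^{(a)}_{\theta'}(j)+o(\eps_j)$, uniformly in $\theta$ and $\lambda$. This ends the proof.\qed

\section{The general case}\label{sec:general}

In this section we prove Theorem \ref{theo:gen}, and we write $\rho=\rho_\lambda$. By \eqref{eq:basic}, $\rho\geq h_\lambda\geq c\lambda^{-1/2}$, and $h_\lambda$ and $\rho_\lambda$ vary by a bounded factor when
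$\lambda$ ranges over an interval $[t,2t]$. By \eqref{eq:dH} and the bound on $M_{j+1}-M_j$, we have a.e.:
\begin{equation}\label{eq:interp}
d_0^{(a)}(\lambda)=D_{\lfloor\lambda\rfloor}+O(Lh_\lambda).
\end{equation}
The auxiliary samples are now independent of the sample with rate $\lambda$, given $\ct$. Given an integer $K$, a vertex of $\tau(q)$ is \emph{big} if at least $K$ leaves of $\tau(q)$ descend from it.

\subsection{The upper bound}
\begin{lem}\label{lem:genup}
A.e., we have $P_\lambda=O(L^6\rho)$ along the integers.
\end{lem}

\begin{proof}
We use the same auxiliary objects for all the integers in $[2^j,2^{j+1})$. They are defined with $\lambda=2^j$, which only affects constants.

If $1/\Phi(\sqrt\lambda)\leq2\rho$, set $q=1$. Otherwise define $q\in[1,\lambda]$ by $1/\Phi(\sqrt{q\lambda})=2\rho$. In both cases:
\begin{equation}\label{eq:q}
1/\Phi(\sqrt{q\lambda})\leq2\rho\qquad\text{and}\qquad n(p)\leq C\rho\sqrt{p\lambda}\quad\text{for }1\leq p\leq q.
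\end{equation}
Let $K=\lceil L\rceil$ and $u=L^3/\sqrt{q\lambda}$. By Lemma \ref{lem:mod}, \eqref{eq:basic} and \eqref{eq:q}, w.h.p.\ $\omega(u)\leq CL^4\rho$.

\emph{Step 1: a partial matching.} Split the sampling times with rate $q$ into successive groups of $K$. For the $i$-th complete group, let $s_i$ be a time at which $H$ is minimal between its first and last
elements. Then $\langle s_i\rangle$ is a big vertex of $\tau(q)$, and a given vertex $x$ is obtained at most $k_x$ times. Set $s_0=0$. The times $s_i$ cut $[0,\sigma]$ into intervals $J_i$, with left ends $s_i$,
and w.h.p.\ these have length at most $L^3/q$. Let $U_x$ be the union of the $J_i$ such that $\langle s_i\rangle=x$.

View $W$ as a signed measure on $[0,\sigma]$. By Bernstein's inequality, w.h.p.\ $|W|\leq u$ on every sub-interval of each $J_i$, and $|W(U_x)|\leq\sqrt{k_x}\,u$ for every big vertex $x$.

In each $J_i$, match $\nu$ with the Lebesgue measure monotonically, starting from the right end. Matched times differ by at most $u$. The remaining mass $|W(J_i)|$ lies in $[s_i,s_i+u]$, so its image is within
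$\omega(u)$ of $\langle s_i\rangle$. Next, match together the remainders attached to the same vertex. Matched points are at distance at most $2\omega(u)$, and the unmatched mass is $\sum_x|W(U_x)|$. On $\Omega_R$,
the pairs which straddle level $a$ have mass at most $4R\omega(u)$. Hence, w.h.p.:
\begin{equation}\label{eq:match}
P_\lambda\leq CL^4\rho+u+u\sum_{x\text{ big}}\sqrt{k_x}.
\end{equation}

\emph{Step 2: big vertices.} Let $B(p)$ be the number of big vertices of $\tau(p)$, for $1\leq p\leq q$. Given $M_p\geq1$, the expected number of vertices is $\Phi(p)/\psi'(0)$. By the branching property:
\[
\N^\psi[B(p)]=\frac{\Phi(p)}{\psi'(0)}\,\N^\psi[M_p\geq K]
\leq\frac{\Phi(p)}{\psi'(0)}\Big(\N^\psi[\sigma>1/p]+\frac{p\,\N^\psi[\sigma]}{K!}\Big)\leq Cn(p).
\]
Let $B_i$ be the number of vertices of $\tau(q)$ with $k_x\geq2^iK$. Keep each leaf with probability $2^{-i}$. The binomial law with parameters $(2^iK,2^{-i})$ has median $K$, so each of these vertices is a big
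vertex of the thinned tree with probability at least $1/2$. Hence $\N^\psi[B_i]\leq Cn(2^{-i}q)$ for $2^i\leq q$. W.h.p.\ $M_q<qK$, so that $B_i=0$ for $2^i>q$. In that case:
\[
\sum_{x\text{ big}}\sqrt{k_x}\leq\sqrt K\,B(q)+\sum_{2^i\leq q}\sqrt{2^{i+1}K}\,B_i.
\]
By \eqref{eq:q}, the $\N^\psi$-integral of the right-hand side is at most $CL^{3/2}\rho\sqrt{q\lambda}$. So the last term of \eqref{eq:match} exceeds $L^6\rho$ on a subset of $\Omega_R$ with measure
$O(L^{-3/2})=O(j^{-3/2})$. This is summable in $j$, and the Borel-Cantelli lemma concludes.
\end{proof}

\subsection{The lower bound}
We first deal with the term $h_\lambda$.

\begin{lem}\label{lem:h}
A.e., we have $d_0^{(a)}(\lambda)\geq h_\lambda/20$ for all $\lambda$ large enough.
\end{lem}

\begin{proof}
Fix a rational $t\in(0,a)$, and work on $\{\cz_t>0\}$. For an integer $j$, set $w=h_j/4$. The number $N_j$ of sub-trees above level $t$ with height larger than $w$ is conditionally Poisson, with mean
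$\cz_tv(w)\geq4\cz_t\psi^{-1}(j)$. The number $N'_j$ of sub-trees above level $t+w/2$ which contain a leaf sampled before time $j+1$ is conditionally Poisson, with mean $\cz_{t+w/2}\psi^{-1}(j+1)$. As $\cz$ is
right-continuous and $\psi^{-1}(j)\geq c\sqrt j$, we have a.e.\ $N'_j<N_j$ for large $j$.

Assume $d_0^{(a)}(\lambda)<w/5$ for some $\lambda\in[j,j+1]$. Pick a point at height $t+w$ in each of the $N_j$ sub-trees. By \eqref{eq:rel}, they are related to points of $\tau(\lambda)$ which are higher than
$t+4w/5$, and whose pairwise common ancestors are lower than $t+2w/5$. This gives $N'_j\geq N_j$, a contradiction for large $j$.
\end{proof}

\begin{lem}\label{lem:genlow}
A.e., for all large integers $\lambda$ such that $\rho>L^{10}h_\lambda$, we have $D_\lambda\geq\rho/L^8$.
\end{lem}

\begin{proof}
As $H$ is continuous, we may add the condition $\omega(1/R)<a$ to $\Omega_R$. Choose $p\in[1,\lambda]$ such that:
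\[
\Phi(\sqrt{p\lambda})\leq2/\rho\qquad\text{and}\qquad n(p)\geq\rho\sqrt{p\lambda}/2.
\]
By \eqref{eq:basic}, the first inequality and $\rho>L^{10}/\Phi(\lambda)$ give $\lambda/p\geq cL^{40}$. The second one gives $n(p)\geq cL^{10}$. Note also that $n(p)\leq2\Phi(p)\psi^{-1}(p)\leq4p$. We set:
\[
K=\lceil L^2\rceil,\qquad q=Kp,\qquad\eps=\rho/L^8,\qquad\kappa=1/(L\sqrt{p\lambda}).
\]
As $\Phi(q)\leq2\sqrt K\Phi(p)\leq6L/\rho$, Lemma \ref{lem:rigid} applies.

\emph{Step 1: many disjoint big sub-trees.} Let $y=\N^\psi[\sigma>1/p]$. We have:
\[
2y=\N^\psi\big[1-e^{-\psi(2y)\sigma}\big]\leq y+\psi(2y)\,\N^\psi[\sigma;\ \sigma\leq1/p]\leq y+\frac{4e\,\psi(y)}{\Phi(p)},
\]
and thus $\psi(y)\geq n(p)/(4e)$. Let $\eta=\psi^{-1}(q)$. The first vertex of the Galton-Watson tree is big with probability $t=\N^\psi[M_q\geq K]/\eta\geq y/(2\eta)$. It is big with no big child with probability:
\[
\pi_0=t-\big(1-g_q(1-t)\big)=\frac{\psi(t\eta)}{\eta\psi'(\eta)}\geq\frac{\psi(y)}{8q}\geq\frac{c\,n(p)}q.
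\]
Consider the i.i.d.\ sequence of offspring numbers which codes, in depth-first order, an infinite forest starting with $\tau(q)$. The descendants of a vertex form an interval of indices, which can be recognized from
the terms it contains. The intervals of the big vertices with no big child are disjoint. Their right ends form a renewal process, whose mean spacing is $1/\pi_0$ by the ergodic theorem. By Markov's inequality, a block of
$\lceil2/\pi_0\rceil$ indices contains the whole interval of a big vertex with probability at least $1/2$. Disjoint blocks are independent. So w.h.p.\ the first $q/L$ indices contain the disjoint intervals of at least
$c\,n(p)/L$ big vertices.

Since $q\geq cL^{12}$, w.h.p.\ these indices are vertices of $\tau(q)$, and the leaves among them are visited before time $2/L<1/R$. Up to this time, $H$ stays below $a$. Moreover, w.h.p.\ any $K$ consecutive sampling
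times span a length at least $K/(2q)=1/(2p)$. So each of these big vertices $x$ belongs to $\ct^{(a)}$, and $\bm(\ct_x\cap\ct^{(a)})\geq1/(2p)$.

\emph{Step 2.} The edge below such a vertex is long with probability $1-o(1)$. Then its lowest segment of length $2\eps$ is an $\eps$-neck, as \eqref{eq:neck} is void. By (G1) and the concavity of $\Phi$, its mass exceeds
$\kappa$ with probability at most:
\[
4\eps\,\Phi(1/\kappa)\leq8\eps\sqrt L\,\Phi(\sqrt{p\lambda})=o(1).
\]
So w.h.p.\ we have $c\,n(p)/L$ necks with mass at most $\kappa$, whose upper sides are disjoint and have mass at least $1/(2p)$ in $\ct^{(a)}$.

As $\lambda/p\to\infty$, the central limit theorem shows that each of these parts of $\ct^{(a)}$ satisfies $W\geq1/(2\sqrt{p\lambda})$ with conditional probability bounded below. These events are independent. Keeping only the
corresponding necks, we get w.h.p., with the notations of Lemma \ref{lem:rigid}:
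\[
W(A)-M\geq\frac{c\,n(p)}{L\sqrt{p\lambda}}\geq\frac{c\rho}L\geq\eps.
\]
We conclude by Lemma \ref{lem:rigid} and the Borel-Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:gen}]
Lemma \ref{lem:genup} and \eqref{eq:interp} give $d_0^{(a)}(\lambda)=O(L^6\rho)$. If $\rho>L^{10}h_\lambda$ at the integer $\lfloor\lambda\rfloor$, then Lemma \ref{lem:genlow} and \eqref{eq:interp} give
$d_0^{(a)}(\lambda)\geq c\rho/L^8$. Otherwise Lemma \ref{lem:h} gives $d_0^{(a)}(\lambda)\geq c\rho/L^{10}$.
\end{proof}

\end{document}
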